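# Close local fields without loss of level, and base change along arithmetically profinite extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if two non-archimedean local fields are $m$-close, then the local Langlands correspondence for $\mathrm{GL}_n$ intertwines the Kazhdan and Deligne transfers on all representations of depth less than $m$. This is the whole range on which these transfers are defined. We deduce that, for a totally wildly ramified APF extension $L/K$, finite or infinite, the Kazhdan transfer attached to the norm map is base change in depth less than $(1-1/p)\,i(L/K)$. The constant $1-1/p$ is optimal. This removes the factor $2^{-n}$ and the cyclicity hypothesis from Takata's construction of base change to a field of norms.

## 1. Introduction

Local fields are non-archimedean, with finite residue field of characteristic $p$. Representations are smooth and complex. For a local field $F$ we write $\mathcal O_F$ for the integers, $\mathfrak p_F$ for the maximal ideal, $\Gamma_F$ for the absolute Galois group, $\Gamma_F^u$ for its upper ramification groups, and $\mathbf W_F$ for the Weil group.

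Let $\mathrm{rec}$ be the local Langlands correspondence for $\mathrm{GL}_n$, and let $d(\pi)$ be the depth of $\pi$. For a parameter $\phi$, put $d(\phi)=\inf\{u>0:\phi(\Gamma_F^u)=1\}$. Thus, for $t>0$, we have $d(\phi)<t$ if and only if $\phi$ is trivial on $\Gamma_F^t$.

An *$m$-congruence* $\lambda:F\to F'$, where $m\ge1$, is an isomorphism of Deligne's truncation triples of level $m$. Equivalently, it is a ring isomorphism $\mathcal O_F/\mathfrak p_F^m\to\mathcal O_{F'}/\mathfrak p_{F'}^m$ together with a compatible valuation-preserving isomorphism $F^\times/(1+\mathfrak p_F^m)\to F'^\times/(1+\mathfrak p_{F'}^m)$. It induces two bijections:

- $\mathrm{Del}_\lambda$, between parameters of depth $<m$ [De];
- $\mathrm{Kaz}_\lambda$, between irreducible representations of $\mathrm{GL}_n$ of depth $<m$ [Ho, Le].

The second comes from an isomorphism of Hecke algebras. It extends Kazhdan's bijection [Ka] on representations with a nonzero vector fixed by $\mathbb K_m=1+M_n(\mathfrak p^m)$.

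### Previous results

Aubert, Baum, Plymen and Solleveld [ABPS1, Theorem 1.3] proved that $\mathrm{rec}$ intertwines the two transfers on representations with a $\mathbb K_r$-fixed vector, provided $m>2^{n-1}r$. Ganapathy [Ga] independently proved the compatibility for sufficiently close fields.

Li-Huerta [LH] treated Fargues–Scholze parameters of quasi-split groups, modulo $\ell$ or on wild inertia, again for sufficiently close fields. He notes that for split groups and Iwahori congruence subgroups no loss of level is expected, referring to [GHS, Conjecture 11.7].

Takata [Ta] used [ABPS1] to construct base change from a $p$-adic field to the field of norms of an infinite cyclic APF extension. His key result [Ta, Theorem 1.3] concerns the finite layers $L/K$ of the tower. It says that Kazhdan transfer equals base change on representations with a $\mathbb K_l$-fixed vector when
$$l<2^{-n}\lfloor (1-1/p)\,i(L/K)\rfloor .$$
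The invariant $i(L/K)$ is defined below. On the Galois side, he compares Deligne's transfer with restriction up to level $\frac12(1-1/p)\,i(L/K)$ [Ta, Lemma 2.1].

### New results

**Theorem A.** *Let $\lambda:F\to F'$ be an $m$-congruence. For every $n$ and every irreducible representation $\pi$ of $\mathrm{GL}_n(F)$ with $d(\pi)<m$,*
$$\mathrm{rec}(\mathrm{Kaz}_\lambda\pi)\cong\mathrm{Del}_\lambda(\mathrm{rec}\,\pi).$$

A separable extension $L/K$ is *arithmetically profinite* (APF) if $\Gamma_K^u\Gamma_L$ is open for all $u$. Finite extensions are allowed. Put $X_L=L$ if $L/K$ is finite, and let $X_L$ be the field of norms otherwise. In both cases $\Gamma_{X_L}=\Gamma_L$ [Wi].

Suppose that $L\neq K$ and that $L/K$ is totally wildly ramified. Put
$$i(L/K)=\sup\{u:\Gamma_K^u\Gamma_L=\Gamma_K\}>0,\qquad c(L/K)=(1-1/p)\,i(L/K).$$
By [Wi, Proposition 2.2.1], the norm map $N:X_L\to K$ induces an $m$-congruence for $1\le m\le\lceil c(L/K)\rceil$. Let $T^m_{L/K}$ be the Kazhdan transfer from $K$ to $X_L$ attached to its inverse. We omit $m$ when $m=\lceil c(L/K)\rceil$.

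**Theorem B.** *Let $L/K$ be a nontrivial totally wildly ramified APF extension, not necessarily finite or Galois. Put $c=c(L/K)$.*

1. *If $1\le m\le\lceil c\rceil$ and $\pi$ is an irreducible representation of $\mathrm{GL}_n(K)$ with $d(\pi)<\min(m,c)$, then*
$$\mathrm{rec}(T^m_{L/K}\pi)\cong\mathrm{rec}(\pi)|_{\mathbf W_{X_L}}.$$
2. *The bound $c$ cannot be increased in general. Suppose $L/K$ is cyclic of degree $p$ and $p\nmid i(L/K)$. For every $\epsilon>0$ there are an integer $n$ and a supercuspidal $\pi$ with $c<d(\pi)<\min(c+\epsilon,\lceil c\rceil)$ such that $T_{L/K}\pi$ is not the base change of $\pi$.*

A representation with a $\mathbb K_l$-fixed vector has depth at most $l-1$. Part 1 therefore replaces Takata's condition $l<2^{-n}\lfloor c\rfloor$ by $l\le\lceil c\rceil$.

For a finite separable extension $K/F$, let $\mathrm{BC}_{K/F}$ be base change, which corresponds to restriction of parameters. If $K/F$ is Galois, it is a composite of the cyclic liftings of [AC, HL].

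**Theorem C.** *Let $E/F$ be any infinite APF extension of any local field. For real $b>0$, let $F_b$ be the finite extension of $F$ fixed by $\Gamma_F^b\Gamma_E$. Let $\pi$ be an irreducible representation of $\mathrm{GL}_n(F)$.*

1. *For every $b>\frac p{p-1}d(\pi)$, the representation*
$$\mathrm{BC}_{E/F}(\pi):=T_{E/F_b}\big(\mathrm{BC}_{F_b/F}\,\pi\big)$$
*of $\mathrm{GL}_n(X_E)$ is defined and independent of $b$. Its parameter is $\mathrm{rec}(\pi)|_{\mathbf W_{X_E}}$.*
2. *For such $b$ and every finite extension $K$ with $F_b\subsetneq K\subset E$, we have $\mathrm{BC}_{K/F}\pi\cong T_{K/F_b}(\mathrm{BC}_{F_b/F}\pi)$.*
3. *Suppose $E/F$ is abelian. Write $\pi=\boxplus_j\delta_j$ as a Langlands sum of essentially square-integrable representations. The fibre of $\mathrm{BC}_{E/F}$ through $\pi$ consists of the representations $\boxplus_j(\delta_j\otimes\eta_j)$, where the $\eta_j$ are smooth characters of $\mathrm{Gal}(E/F)$.*

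As in [Ta], the content of part 1 is the description of base change by a Hecke algebra isomorphism. The layer at which this description starts is now independent of $n$. For non-Galois $E/F$, the finite step $\mathrm{BC}_{F_b/F}$ is in general defined through $\mathrm{rec}$. Part 3 is elementary, and describes the fibres without the hypotheses $p\nmid n$ or $p>n$ used in [Ta].

For example, let $F/\mathbb Q_p$ have ramification index $e_F$, and let $E=F(\varpi^{1/p^\infty})$ for a uniformizer $\varpi$. Then $c(E/F)=e_F$. So base change to $X_E$ is Kazhdan transfer in all depths $<e_F$, and $e_F$ is the largest level at which $F$ is close to a field of characteristic $p$.

### Method

Section 3 describes Whittaker functions of Iwahori congruence level $m$ by relations in the Hecke algebra, so that they transfer over $m$-close fields. Lemaire [Le] and Ganapathy [Ga] transferred genericity over $(m+1)$-close fields. Our description is analogous to the one at Iwahori level in [CS].

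Section 4 gives a converse argument that uses only twists of depth $<m$. Like Henniart's converse theorem [He1], it compares Kirillov models. A related bound on the depth of twists has been conjectured by Luo and Stevens (see [AHL]); we neither use nor prove that conjecture.

Section 5 removes the factor $\frac12$ on the Galois side. It uses the classical idea from the theory of fields of norms that the norm is close to a power of Frobenius.

## 2. Notation and quoted results

In Sections 2–4 we fix an $m$-congruence $\lambda:F\to F'$ and uniformizers $\varpi,\varpi'$ that correspond under it. Primes denote objects over $F'$, and $q$ is the order of the residue field.

Choose additive characters $\psi,\psi'$, trivial on the $(m+1)$-st power of the maximal ideal but not on the $m$-th, such that
$$\psi'(\varpi'\lambda(a))=\psi(\varpi a)\qquad(a\in\mathcal O/\mathfrak p^m).$$

### 2.1. Deligne's theory

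We use the following facts from [De, §§2–3, in particular 3.5.1, 3.6.1 and 3.7.1].

**(D1)** The congruence $\lambda$ induces an isomorphism $\Gamma_F/\Gamma_F^m\cong\Gamma_{F'}/\Gamma_{F'}^m$, unique up to conjugation, and likewise for Weil groups. It respects ramification filtrations, local class field theory and composition of congruences.

**(D2)** Let $M/F$ and $M'/F'$ be finite Galois extensions with trivial $m$-th upper ramification group. They correspond exactly when they have the same ramification index $e$ and $\lambda$ extends to an $em$-congruence $\theta:M\to M'$.

Each such $\theta$ determines a representative $\delta:\mathrm{Gal}(M/F)\to\mathrm{Gal}(M'/F')$ of the isomorphism in (D1). The maps $\theta\sigma$ and $\delta(\sigma)\theta$ agree on residue fields. They agree on uniformizers modulo $1+\mathfrak p_{M'}^{\psi_{M'/F'}(m)}$, where $\psi_{M'/F'}$ is the Herbrand function.

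**(D3)** Let $M/F$ and $M'/F'$ be tame of ramification index $e$, and let $\theta:M\to M'$ be an $em$-congruence extending $\lambda$. If $\chi$ is a character of $M'^\times/(1+\mathfrak p_{M'}^{em})$, then $\mathrm{Del}_\lambda\mathrm{Ind}_{M/F}(\chi\circ\theta)=\mathrm{Ind}_{M'/F'}\chi$.

**(D4)** If $d(\phi)<m$, then $\gamma(s,\phi,\psi)=\gamma(s,\mathrm{Del}_\lambda\phi,\psi')$.

### 2.2. The local Langlands correspondence

The correspondence $\mathrm{rec}$ [LRS, HT, He2] matches supercuspidal representations with irreducible representations of $\mathbf W_F$, and central characters with determinants. It preserves $\gamma$-factors of pairs. It is obtained from the supercuspidal case through generalized Steinberg representations and Langlands sums [Ze]. It preserves depth [Yu, ABPS2].

### 2.3. Hecke algebras

Let $G=G_n=\mathrm{GL}_n(F)$. Let $Z$ be its centre, $U$ the upper unitriangular group and $B^-$ the lower triangular group. Put $\psi(u)=\psi(\sum_j u_{j,j+1})$ for $u\in U$, and put $u_j(y)=1+yE_{j,j+1}$.

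Let $\mathfrak I\subset M_n(\mathcal O)$ be the order of matrices that are **lower** triangular modulo $\mathfrak p$. Put
$$I=I_n=\mathfrak I^\times,\qquad J=J_n=1+\varpi^m\mathfrak I .$$
Then $J$ is normal in $I$, and $\psi$ is trivial on $U\cap J$.

Let $\mathsf W$ be the group of monomial matrices whose nonzero entries are powers of $\varpi$. Then
$$G=\coprod_{w\in\mathsf W}IwI=\coprod_{w\in\mathsf W}UwI .$$
The element
$$\Pi=\begin{pmatrix}0&\varpi\\1_{n-1}&0\end{pmatrix}$$
normalizes $I$ and $J$. Let $s_1,\dots,s_{n-1}$ be the simple transpositions, and put $s_0=\Pi s_{n-1}\Pi^{-1}$. These generate the affine Weyl group $\mathsf W_{\rm aff}$, and $\mathsf W=\langle\Pi\rangle\ltimes\mathsf W_{\rm aff}$. Let $\ell$ be the length function.

Let $\mathcal H$ be the algebra of compactly supported $J$-bi-invariant measures on $G$. Let $[g]\in\mathcal H$ be the probability measure on $JgJ$. We have $[g_1g_2]=[g_1][g_2]$ if one of the $g_j$ normalizes $J$. The same holds if $g_1,g_2\in\mathsf W$ and their lengths add [Ho, Ga].

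The congruence gives an isomorphism $I/J\to I'/J'$, written $i\mapsto i'$. One applies $\lambda$ on and below the diagonal, and $\varpi a\mapsto\varpi'\lambda(a)$ above it. Replacing $\varpi$ by $\varpi'$ gives a bijection $w\mapsto w'$ from $\mathsf W$ to $\mathsf W'$.

**(H)** ([Ho, Chapter 3], [Le], [Ga, §3].) *There is an algebra isomorphism $\zeta:\mathcal H\to\mathcal H'$ with $\zeta[i_1wi_2]=[i_1'w'i_2']$. It restricts to Kazhdan's isomorphism at level $\mathbb K_m$.*

The references use the opposite Iwahori subgroup; the two forms differ by conjugation by the longest permutation.

An irreducible $\pi$ has $\pi^J\ne0$ if and only if $d(\pi)<m$. Indeed, $J$ is the Moy–Prasad group $G_{x,(m-1/n)+}$ at the barycentre $x$ of the alcove of $I$. Conversely, $J\subset G_{y,m}\subset G_{y,r+}$ for every $y$ in the closed alcove and every $r<m$.

Depth is preserved by parabolic induction and Jacquet functors [MP, Theorem 5.2]. So the representations generated by their $J$-fixed vectors form a product of Bernstein blocks, and $V\mapsto V^J$ is an equivalence from this category to $\mathcal H$-modules [Be, BK]. Thus $\zeta$ gives an equivalence of categories $\mathrm{Kaz}_\lambda$, which we write $V\mapsto V'$. The same applies to standard Levi subgroups.

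### 2.4. Whittaker models

Let $\mathcal W(\pi,\psi)$ be the Whittaker model of an irreducible generic $\pi$. Let $P\subset G$ be the group of matrices with last row $(0,\dots,0,1)$.

**(W1)** ([BZ].) If $\pi$ is supercuspidal, its Whittaker functions have compact support modulo $ZU$. Restriction to $P$ is an isomorphism from $\mathcal W(\pi,\psi)$ onto the compactly induced representation $\mathrm{ind}_U^P\psi$.

Normalize Haar measures by $\mathrm{vol}(I_k)=\mathrm{vol}(U_k\cap I_k)=1$. For functions $f,V$ on $G_k$ that transform on the left under $U_k$ by $\psi$ and $\psi^{-1}$ respectively, put
$$\langle f,V\rangle_s=\int_{U_k\backslash G_k}f(h)V(h)|\det h|^s\,dh .$$

**(W2)** ([JPSS1, Lemme 3.5]; see also [He1].) Suppose $f$ is smooth and has compact support modulo $U_k$. If $\langle f,V\rangle_s=0$ for all $s$, all irreducible generic $\tau$ and all $V\in\mathcal W(\tau,\psi^{-1})$, then $f=0$.

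For $1\le k<n$ and $h\in G_k$, define
$$R_kW(h)=\int_{M_{(n-k-1)\times k}(F)}W\begin{pmatrix}h&0&0\\x&1_{n-k-1}&0\\0&0&1\end{pmatrix}dx,\qquad S_kW(h)=W\begin{pmatrix}0&1_{n-k}\\h&0\end{pmatrix},$$
where $dx$ is self-dual for $\psi$. Note that $R_kW$ depends only on $W|_P$.

**(W3)** ([JPSS2, Theorem 2.7].) Let $\pi$ be supercuspidal on $G_n$, and let $\tau$ be irreducible generic on $G_k$. For $W\in\mathcal W(\pi,\psi)$ and $V\in\mathcal W(\tau,\psi^{-1})$,
$$\langle S_kW,V\rangle_{s-1+\frac{n-k}2}=\omega_\tau(-1)^{n-1}\,\gamma(s,\pi\times\tau,\psi)\,\langle R_kW,V\rangle_{s-\frac{n-k}2}.$$

This is the Rankin–Selberg functional equation with index $j=n-k-1$. In the dual integral we have substituted $h=w_k\,{}^tg^{-1}$, where $w_k$ is the antidiagonal permutation matrix. By (W1), both $R_kW$ and $S_kW$ have compact support modulo $U_k$.

## 3. Properties of the transfer at level $m$

**Lemma 3.1.** *On representations of finite length, $\mathrm{Kaz}_\lambda$ commutes with normalized Jacquet functors, normalized parabolic induction and twists by $|\det|^s$. It transfers central characters by $\lambda$.*

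*Proof.* The assertions on twists and central characters follow from the formula for $\zeta$.

Let $MN$ be a standard parabolic subgroup, with opposite $MN^-$, and put $J_M=J\cap M$. Call $a\in M$ *positive* if
$$a(J\cap N)a^{-1}\subset J\cap N,\qquad a^{-1}(J\cap N^-)a\subset J\cap N^- .$$
Write $a=i_1wi_2$ with $i_1,i_2\in I\cap M$ and $w\in\mathsf W\cap M$, and put $a'=i_1'w'i_2'$. Positivity and the modulus $\Delta(a)$ depend only on $w$, and are the same for $a$ and $a'$. Both $\zeta$ and its analogue for $M$ send the class of $a$ to that of $a'$.

Fix a strictly positive $z\in\mathsf W$ in the centre of $M$. Let $V$ be admissible, with normalized Jacquet module $V_N$. The Iwahori factorization of $J$ and Jacquet's lemma ([Ca, §§3.3, 4.1]; see also [BK, §7]) give three facts:

- the projection $\mathrm{pr}:V^J\to (V_N)^{J_M}$ is surjective;
- its kernel is $\bigcup_l\ker[z]^l$;
- for positive $a$, we have $\mathrm{pr}([a]v)=\Delta(a)^{1/2}[a]_M\,\mathrm{pr}(v)$.

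So the identification $V^J=V'^{J'}$ descends to the Jacquet modules and matches the actions of positive elements. Every element of $M$ is a positive element times a power of $z$, so it matches the full Hecke actions. Hence $(V_N)'\cong V'_{N'}$, naturally in $V$. The assertion on induction follows from Frobenius reciprocity and uniqueness of adjoints. ∎

**Lemma 3.2.** *For $1\le j<n$ we have $u_j(1)\in Is_jI$ and $Ju_j(1)J=u_j(1+\mathfrak p^m)J$. Hence $[u_j(1)]$ acts on $J$-fixed vectors as the average of the $u_j(y)$ over $y\in(1+\mathfrak p^m)/(1+\mathfrak p^{m+1})$.*

*Proof.* The first claim follows from
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
It gives $|Ju_j(1)J/J|=[J:J\cap s_jJs_j]=q$. Conjugation by diagonal elements of $J$ shows that $Ju_j(1)J$ contains $u_j(1+\mathfrak p^m)J$. The latter set also consists of $q$ cosets. ∎

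Let $\mathcal V_n(\psi)$ be the space of all functions $W:G\to\mathbb C$ with $W(ug\kappa)=\psi(u)W(g)$ for $u\in U$ and $\kappa\in J$. It is an $\mathcal H$-module under right translation.

**Proposition 3.3.** *There is a linear isomorphism $\mathcal V_n(\psi)\to\mathcal V_n(\psi')$, written $W\mapsto W'$, such that*
$$W'(w'i')=W(wi),\qquad (fW)'=\zeta(f)W'\qquad(w\in\mathsf W,\ i\in I,\ f\in\mathcal H).$$
*An irreducible $\pi$ of depth $<m$ is generic if and only if $\pi'$ is. In that case the isomorphism maps $\mathcal W(\pi,\psi)^J$ onto $\mathcal W(\pi',\psi')^{J'}$. Moreover, every $W\in\mathcal V_n(\psi)$ satisfies*
$$W(wi)=([wi]W)(1).\tag{1}$$

*Proof.* For $w\in\mathsf W$, let $\mathfrak p^{a_{jl}}$ be the set of $(j,l)$ entries of the order $w\mathfrak Iw^{-1}$. Then $a_{jl}+a_{lj}=1$ for $j\ne l$, and $a_{jl}\le a_{jk}+a_{kl}$. Call $w$ *good* if $a_{j,j+1}\ge1$ for all $j$, and *bad* otherwise.

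*Good $w$.* The two relations give $a_{lj}\le0$ and $a_{jl}\ge1$ for all $j<l$. Therefore
$$B^-\cap I\subset wIw^{-1},\qquad B^-\cap J\subset wJw^{-1},\qquad U\cap wIw^{-1}\subset U\cap I.\tag{2}$$
Since $I=(U\cap I)(B^-\cap I)$, we get $IwI=(U\cap I)wI$. Since $J=(U\cap J)(B^-\cap J)$, we get $W(\kappa wi)=W(wi)$ for all $\kappa\in J$. This proves (1) for good $w$.

*Bad $w$.* Choose $j$ with $a_{j,j+1}\le0$. Then $u_j(\mathfrak p^m)\subset wJw^{-1}$. As $\psi$ is nontrivial on $u_j(\mathfrak p^m)$, we have $W(wi)=0$.

We claim that $([g]W)(1)=0$ for every $g\in IwI$. The alcoves of $I$ and $wIw^{-1}$ lie on opposite sides of the wall of $s_j$, so $\ell(s_jw)<\ell(w)$. By Lemma 3.2 we can therefore write $[g]=[i_1][u_j(1)]f$ with $i_1\in I$ and $f\in\mathcal H$. By the same lemma, $[u_j(1)]fW$ is fixed by $u_j(\mathfrak p^m)$ as well as by $J$. These two groups generate
$$1+\varpi^m(\mathfrak I+\mathcal OE_{j,j+1}),$$
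which is normalized by $I$. So $[g]W$ is also fixed by $u_j(\mathfrak p^m)$, and hence vanishes at $1$. This proves the claim, and (1) for bad $w$.

*Description by functionals.* Put $\Lambda_W(f)=(fW)(1)$. The functional $\Lambda=\Lambda_W$ on $\mathcal H$ satisfies

- (a) $\Lambda([u]f)=\psi(u)\Lambda(f)$ for $u\in U\cap I$ and $f\in\mathcal H$;
- (b) $\Lambda([g])=0$ for $g\in IwI$ with $w$ bad.

By (1), the map $W\mapsto\Lambda_W$ is injective. Conversely, let $\Lambda$ satisfy (a) and (b), and put
$$W(uwi)=\psi(u)\Lambda([wi]).$$
To see that this is well defined, suppose $uwi=wi_1$. If $w$ is bad, both proposed values are zero. If $w$ is good, then $u\in U\cap I$ by (2), and the values agree by (a). Thus $W\in\mathcal V_n(\psi)$.

The functionals $\Lambda_W$ and $\Lambda$ agree on all $[wi]$, and both satisfy (a) and (b). Since $IwI=(U\cap I)wI$ for good $w$, they are equal. So $\mathcal V_n(\psi)$ is identified with the space of functionals satisfying (a) and (b). The module structure is given by $\Lambda_{fW}(f_1)=\Lambda_W(f_1f)$.

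*Transfer.* By the choice of $\psi'$, the isomorphism $\zeta$ matches conditions (a) and (b) over the two fields. Define $W'$ by $\Lambda_{W'}=\Lambda_W\circ\zeta^{-1}$. This gives the required isomorphism.

If $\pi$ is generic, the image of $\mathcal W(\pi,\psi)^J$ is an $\mathcal H'$-module isomorphic to $\pi'^{J'}$. By the equivalence in §2.3, it generates a copy of $\pi'$ in $\mathrm{Ind}_{U'}^{G'}\psi'$. This copy is the Whittaker model of $\pi'$. The converse follows by symmetry. ∎

The proposition applies equally to the pair $\psi^{-1},\psi'^{-1}$.

**Lemma 3.4.** *Let $1\le k<n$.*

1. *The operators $R_k$ and $S_k$ map $\mathcal V_n(\psi)$ to $\mathcal V_k(\psi)$ and commute with $W\mapsto W'$.*
2. *If $f\in\mathcal V_k(\psi)$ has compact support modulo $U_k$ and $V\in\mathcal V_k(\psi^{-1})$, then $\langle f,V\rangle_s=\langle f',V'\rangle_s$.*

*Proof.* For $w\in\mathsf W_k$ and $i\in I_k$ we have
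$$\begin{pmatrix}0&1\\wi&0\end{pmatrix}=\begin{pmatrix}0&1\\w&0\end{pmatrix}\begin{pmatrix}i&0\\0&1\end{pmatrix}.$$
With Proposition 3.3, this proves the assertion for $S_k$. In the same way, the restriction $W\mapsto W(\mathrm{diag}(\,\cdot\,,1_{n-k}))$ commutes with transfer.

We next show that the integrand of $R_kW$ vanishes unless $x$ is integral. Let $g$ be the matrix in the integrand. Suppose that row $l$ of $g$, with $k<l<n$, is the last row containing a non-integral entry of $x$. Call that entry $g_{la}$, where $a\le k$.

The later rows of $x$ can be removed by right multiplication by an element of $I$, and $I$ preserves $\mathcal V_n(\psi)$. So we may assume $g\in G_l$. For $y\in\mathfrak p^{m+1}$, the element $\kappa=1+yE_{a,l+1}$ lies in $J$. Also $g\kappa g^{-1}\in U$, and $\psi(g\kappa g^{-1})=\psi(yg_{la})$. This is different from $1$ for some $y$, so $W(g)=0$.

Thus $R_kW$ is obtained in three steps. One averages $W$ over the subgroup of $I$ given by $h=1$ and $x$ integral, restricts to $G_k$, and multiplies by $\mathrm{vol}(\mathcal O)^{k(n-k-1)}$. Each step commutes with transfer, which proves part 1.

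For part 2, decompose the integral as
$$\langle f,V\rangle_s=\sum_{w\in\mathsf W_k}\frac{|\det w|^s}{\mathrm{vol}(U_k\cap wI_kw^{-1})}\cdot\frac1{[I_k:J_k]}\sum_{i\in I_k/J_k}f(wi)V(wi).$$
Every term is unchanged by transfer. ∎

## 4. Proof of Theorem A

Let $\pi_1,\pi_2$ be supercuspidal representations of $G_n$, with $n\ge2$. By (W1) there is a unique $P$-isomorphism
$$A:\mathcal W(\pi_1,\psi)\to\mathcal W(\pi_2,\psi)\quad\text{with}\quad(AW)|_P=W|_P .$$

**Proposition 4.1.** *Suppose that $\pi_1$ and $\pi_2$ have the same central character and that $d(\pi_1)<m$. If $S_kAW=S_kW$ for all $W\in\mathcal W(\pi_1,\psi)^J$ and all $1\le k<n$, then $\pi_1\cong\pi_2$.*

*Proof.* Put $\mathcal M=\mathcal W(\pi_1,\psi)^J$, which is nonzero. Let $Q$ be the transpose of $P$.

*Step 1: on $\mathcal M$, the map $A$ agrees with a $Q$-equivariant map.* The map $W\mapsto\widetilde W$, where $\widetilde W(g)=W(w_n\,{}^tg^{-1})$, identifies $\mathcal W(\pi_j,\psi)$ with $\mathcal W(\pi_j^\vee,\psi^{-1})$. Applying (W1) to the contragredients gives a $Q$-isomorphism
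$$A^*:\mathcal W(\pi_1,\psi)\to\mathcal W(\pi_2,\psi).$$
Here $A^*W$ is the unique element that agrees with $W$ on $w_nQ$. Every element of $w_nQ$ has the form
$$\begin{pmatrix}x&1\\h&0\end{pmatrix}=\begin{pmatrix}1&xh^{-1}\\0&1_{n-1}\end{pmatrix}\begin{pmatrix}0&1\\h&0\end{pmatrix},\qquad h\in G_{n-1}.$$
So the hypothesis for $k=n-1$ gives $A=A^*$ on $\mathcal M$. This has the following consequence.

$(*)$ *Let $\mu$ be a finite linear combination of elements of $ZP$, or of elements of $Q$. If $W$ and $\mu W$ both lie in $\mathcal M$, then $A\mu W=\mu AW$.*

*Step 2: $A$ commutes with $[g]$ for $g\in I\mathsf W_{\rm aff}I$.* The diagonal torus lies in $ZP$, and every root subgroup lies in $P$ or in $Q$. The groups $J$ and $I$ are generated by their intersections with these subgroups. So $(*)$ shows that $A\mathcal M$ is fixed by $J$, and that $A|_{\mathcal M}$ commutes with $I$.

By Lemma 3.2, each of the operators $[u_j(1)]$ and $[\Pi u_{n-1}(1)\Pi^{-1}]$ acts on $J$-fixed vectors by an average inside a single root subgroup. By $(*)$, the map $A|_{\mathcal M}$ commutes with them. Hence it commutes with $[s_0],\dots,[s_{n-1}]$, and so with $[g]$ for all $g\in I\mathsf W_{\rm aff}I$.

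*Step 3: $AW=W$ for $W\in\mathcal M$.* Put $DW=AW-W\in\mathcal V_n(\psi)$. By the definition of $A$, we have $DW(1)=0$. For $1\le k<n$,
$$\Pi^k=\varpi\begin{pmatrix}0&1_k\\\varpi^{-1}1_{n-k}&0\end{pmatrix},$$
so the hypothesis on $S_{n-k}$ gives $DW(\Pi^k)=0$. Since $\Pi^n=\varpi$ and the central characters agree, $DW(\Pi^k)=0$ for all $k\in\mathbb Z$ and all $W\in\mathcal M$.

Given $w\in\mathsf W$ and $i\in I$, write $wi=\Pi^kg$ with $g\in\mathsf W_{\rm aff}I$. By (1) and Step 2,
$$DW(wi)=([\Pi^k][g]DW)(1)=\big(D([g]W)\big)(\Pi^k)=0 .$$
Thus $DW=0$. The two Whittaker models share a nonzero function, so $\pi_1\cong\pi_2$. ∎

**Proof of Theorem A.** We use induction on $n$, with $m$ fixed. The case $n=1$ is the compatibility with class field theory in (D1). Let $n\ge2$.

Suppose first that $\pi$ is not supercuspidal. Then $\pi=\boxplus_j\mathrm{St}_{a_j}(\rho_j)$, where the $\rho_j$ are supercuspidal representations of smaller groups, of depth $<m$. Generalized Steinberg representations and Langlands sums are defined as unique irreducible quotients of induced representations. So Lemma 3.1 gives $\pi'=\boxplus_j\mathrm{St}_{a_j}(\rho_j')$. The theorem for $\pi$ follows from the induction hypothesis and §2.2.

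Now let $\pi$ be supercuspidal. By Lemma 3.1, so is $\pi'$. Put
$$\pi''=\mathrm{rec}^{-1}(\mathrm{Del}_\lambda\mathrm{rec}\,\pi).$$
This representation is supercuspidal, and it has the same central character as $\pi'$ by the case $n=1$.

Let $\tau$ be an irreducible generic representation of $G_k$, with $k<n$ and $d(\tau)<m$. By induction, $\mathrm{rec}\,\tau'=\mathrm{Del}_\lambda\mathrm{rec}\,\tau$. The parameter $\mathrm{rec}\,\pi\otimes\mathrm{rec}\,\tau$ has depth $<m$, so (D4) gives
$$\gamma(s,\pi''\times\tau',\psi')=\gamma(s,\pi\times\tau,\psi).\tag{3}$$

Let $A:\mathcal W(\pi',\psi')\to\mathcal W(\pi'',\psi')$ be the $P'$-isomorphism above. Take $W\in\mathcal W(\pi,\psi)^J$ and $V\in\mathcal W(\tau,\psi^{-1})^{J_k}$. Put
$$s_+=s-1+\tfrac{n-k}2,\qquad s_-=s-\tfrac{n-k}2,\qquad \omega=\omega_\tau(-1)^{n-1}=\omega_{\tau'}(-1)^{n-1}.$$
Since $R_kAW'=R_kW'$, we obtain
$$\begin{aligned}
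\langle S_kAW',V'\rangle_{s_+}&=\omega\,\gamma(s,\pi''\times\tau',\psi')\,\langle R_kW',V'\rangle_{s_-}&&\text{by (W3) for }\pi''\\
&=\omega\,\gamma(s,\pi\times\tau,\psi)\,\langle R_kW,V\rangle_{s_-}&&\text{by (3) and Lemma 3.4}\\
&=\langle S_kW,V\rangle_{s_+}&&\text{by (W3) for }\pi\\
&=\langle S_kW',V'\rangle_{s_+}&&\text{by Lemma 3.4.}
\end{aligned}$$

Put $f=S_kAW'-S_kW'$. This function has compact support modulo $U'_k$. It is right $J'_k$-invariant, because $\mathrm{diag}(J'_k,1)\subset P'\cap J'$ and $A$ is $P'$-equivariant.

The pairing of $f$ with a Whittaker function is therefore unchanged when that function is averaged over $J_k'$. For a generic representation of depth $\ge m$, the average is zero. For one of depth $<m$, the average is some $V'$ as above, by Proposition 3.3, and we have just shown that the pairing vanishes. By (W2), $f=0$.

The functions $W'$ exhaust $\mathcal W(\pi',\psi')^{J'}$. Proposition 4.1 over $F'$ now gives $\pi'\cong\pi''$. ∎

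## 5. Proof of Theorem B

Let $v$ be the valuation on a separable closure $\overline K$ with $v(K^\times)=\mathbb Z$. Put $\mathfrak a_t=\{z\in\overline K:v(z)\ge t\}$.

A nontrivial finite totally ramified extension $L/K$ is *elementary of level $i>0$* if $v_L(\sigma\varpi_L/\varpi_L-1)=i$ for every nontrivial $K$-embedding $\sigma:L\to\overline K$. Its degree is a power of $p$, and $i(L/K)=i$.

By [Wi, 1.4], every totally wildly ramified APF extension $L/K$ is the union of a finite or infinite tower
$$K=K_1\subset K_2\subset\cdots$$
of elementary extensions. Their levels increase, starting from $i(L/K)$.

**Lemma 5.1.** *Let $L/K$ be elementary of degree $d$ and level $i$, and put $c=(1-1/p)i$. Then $p\in\mathfrak a_c$ and $N(\varpi_L)/\varpi_L^d\in1+\mathfrak a_c$. Moreover $N(a)\equiv a^d\pmod{\mathfrak a_c}$ for all $a\in\mathcal O_L$.*

*Proof.* Let $f=\sum_j f_jX^j$ be the minimal polynomial of $\varpi_L$. The monic polynomial $\varpi_L^{-d}f(\varpi_L(1+Y))$ has the root $0$ and $d-1$ roots of valuation $i/d$. So for $1\le k\le d/p$, its coefficient of $Y^k$ has valuation at least $(d-k)i/d\ge c$. This coefficient is
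$$\sum_{j=k}^d\binom jkf_j\varpi_L^{j-d}.$$
The nonzero terms have distinct valuations modulo $\mathbb Z$, so each term lies in $\mathfrak a_c$.

Take $j=d$ and $k=d/p$. The binomial coefficient is then $p$ times a $p$-adic unit, so $p\in\mathfrak a_c$. For $0<j<d$, take for $k$ the largest power of $p$ dividing $j$. The binomial coefficient is then a unit, so $f_j\varpi_L^{j-d}\in\mathfrak a_c$.

Hence $-f_0/\varpi_L^d\in1+\mathfrak a_c$. Since $N(\varpi_L)=(-1)^df_0$ and $(-1)^d\equiv-1\pmod p$, the second claim follows.

Finally, $a\mapsto N(a)$ and $a\mapsto a^d$ are both ring homomorphisms modulo $\mathfrak a_c$, the first by [Wi, Proposition 2.2.1]. They agree on $\mathcal O_K$ and on $\varpi_L$, which generate $\mathcal O_L$. ∎

**Proposition 5.2.** *Let $L/K$, $c$ and $m$ be as in Theorem B(1), and put $t=\min(m,c)$. If $\phi$ is a parameter over $K$ with $d(\phi)<t$, then its Deligne transfer to $X_L$ is $\phi|_{\mathbf W_{X_L}}$.*

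*Proof.* Both operations commute with direct sums and unramified twists, and neither affects the $\mathrm{SL}_2$-factor. So we may assume that $\phi$ is a representation of $\mathrm{Gal}(K'/K)$, where $K'/K$ is finite Galois and fixed by $\Gamma_K^t$.

**Case 1: $L/K$ is elementary of degree $d$.** Let $L'\subset\overline K$ be the Galois extension of $L$ that corresponds to $K'$. Let $e$, $\theta:L'\to K'$ and $\delta$ be as in (D2). We may compose $\theta$ with any element of $\mathrm{Gal}(K'/K)$. We show that, for a suitable choice,
$$\delta(\sigma|_{L'})=\sigma|_{K'}\qquad\text{for all }\sigma\in\Gamma_L.\tag{4}$$

Let $L_0/L$ and $K_0/K$ be the maximal unramified subextensions of $L'/L$ and $K'/K$. They have the same residue field inside that of $\overline K$. On the residue field of $L$, the norm is $a\mapsto a^d$. So we can choose $\theta$ to be $a\mapsto a^d$ on the residue field of $L'$.

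The ring $\mathcal O_{L_0}$ is generated over $\mathcal O_L$ by roots of unity of order prime to $p$, and $\theta$ raises these to the $d$-th power. So $\theta$ maps $\mathcal O_{L_0}/\mathfrak p_{L_0}^m$ to $\mathcal O_{K_0}/\mathfrak p_{K_0}^m$, and Lemma 5.1 gives
$$\theta(a)\equiv a^d\pmod{\mathfrak a_t}\qquad(a\in\mathcal O_{L_0}).\tag{5}$$

Put $\varpi_K=N(\varpi_L)$. Let $y$ be a uniformizer of $L'$, and let $x\in K'$ represent $\theta(y)$. Write their Eisenstein polynomials over $L_0$ and $K_0$ as
$$X^e+\varpi_L\sum_{j<e}a_jX^j\qquad\text{and}\qquad h(X)=X^e+\varpi_K\sum_{j<e}b_jX^j .$$
Apply $\theta$ to the unit $y^e/\varpi_L=-\sum a_jy^j$. Since the $x^j$ with $j<e$ form a basis of $\mathcal O_{K'}$ over $\mathcal O_{K_0}$, we get $b_j\equiv\theta(a_j)\pmod{\mathfrak p_{K_0}^m}$. By (5) and Lemma 5.1,
$$\frac{h(y^d)}{\varpi_K}\equiv\Big(\frac{y^e}{\varpi_L}+\sum_ja_jy^j\Big)^d=0\pmod{\mathfrak a_t}.\tag{6}$$

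Note that $v(y^d)=v(x)=1/e$. After composing $\theta$ with an element of $\mathrm{Gal}(K'/K_0)$, we may assume that $x$ is a root of $h$ nearest to $y^d$. This changes neither $h$ nor (5). Put $\rho=e\,v(y^d/x-1)\in[0,\infty]$. Then
$$v(h(y^d))=\frac1e\sum_{\tau\in\mathrm{Gal}(K'/K_0)}\min\big(\rho+1,\ v_{K'}(\tau x-x)\big)=1+\psi_{K'/K}^{-1}(\rho),$$
by [Se, IV §3, Lemma 3]. So (6) gives $\rho\ge\psi_{K'/K}(t)$. In other words,
$$x\equiv y^d\pmod{1+\mathfrak a_\beta},\qquad\text{where }\beta=\psi_{K'/K}(t)/e\le t .$$

Modulo $\mathfrak a_\beta$, the maps $\theta$ and $a\mapsto a^d$ are ring homomorphisms on $\mathcal O_{L'}=\mathcal O_{L_0}[y]$. They agree on generators, so they are equal. Applying this to units, and using the congruence for $y$, we get $\theta(z)\equiv z^d\pmod{1+\mathfrak a_\beta}$ for all $z\in L'^\times$.

For $\sigma\in\Gamma_L$, fact (D2) now yields
$$\delta(\sigma)x\equiv\theta(\sigma y)\equiv\sigma(y^d)\equiv\sigma x\pmod{1+\mathfrak a_\beta}.$$
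Also $\delta(\sigma)$ and $\sigma$ agree on the residue field, since $\sigma$ commutes with $a\mapsto a^d$. So $\delta(\sigma)^{-1}\sigma|_{K'}$ lies in
$$\mathrm{Gal}(K'/K)_{\psi_{K'/K}(t)}=\mathrm{Gal}(K'/K)^t=1 .$$
This proves (4).

**Case 2: $L/K$ is finite.** Apply Case 1 along the elementary tower. Each step has $c(K_{j+1}/K_j)\ge c$. The Deligne transfer preserves depth and is transitive.

**Case 3: $L/K$ is infinite.** Here we argue as in [Ta, Lemma 2.1], but far up the tower. Since $\Gamma_K^t\Gamma_L=\Gamma_K$, the fields $K'$ and $L$ are linearly disjoint over $K$. Put $L'=LK'$ and $K_j'=K_jK'$.

By [Wi, §§2–3], we have $X_{L'}^\times=\varprojlim K_j'^\times$, and $X_{L'}/X_L$ is Galois with group $\mathrm{Gal}(K'/K)$. Both the inclusion $X_L\subset X_{L'}$ and the Galois action are componentwise. This is how $\Gamma_{X_L}$ is identified with $\Gamma_L$. Moreover $i(L'/K_j')\to\infty$.

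Let $e$ be the ramification index of $X_{L'}/X_L$. Fix an integer $m'\ge em$ that exceeds $v_{X_{L'}}(\sigma\varpi_{X_{L'}}-\varpi_{X_{L'}})$ for all $\sigma\ne1$ in $\mathrm{Gal}(X_{L'}/X_L)$. For large $j$, the projection $X_{L'}\to K_j'$ is a Galois-equivariant $m'$-congruence, and it extends the projection $X_L\to K_j$.

In particular, $X_{L'}/X_L$ and $K_j'/K_j$ have the same ramification filtration. Its $m$-th upper group is trivial, because $\Gamma_{K_j}^t=\Gamma_{K_j}\cap\Gamma_K^t$ for $t\le i(K_j/K)$. By (D2), the Deligne transfer of $\phi|_{\Gamma_{K_j}}$ from $K_j$ to $X_L$ is $\phi|_{\Gamma_L}$. Case 2 for $K_j/K$ and transitivity finish the proof. ∎

**Proof of Theorem B(1).** Combine Theorem A with Proposition 5.2. ∎

**Proof of Theorem B(2).** Put $i=i(L/K)$ and $m=\lceil c\rceil$. Since $p\nmid i$, we have $c<m$. Let $q$ be the order of the residue field. Choose an integer $e>1$ with
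$$ei\equiv1\pmod p,\qquad e\equiv1\pmod{q-1},\qquad c+\frac1{pe}<\min(c+\epsilon,m).$$
Put $r=((p-1)ei+1)/p$. This is an integer prime to $e$, and
$$r/e=c+1/(pe),\qquad r<em,\qquad r<ei .$$

Let $L'=L(y)$ with $y^e=\varpi_L$, and put $\varpi_K=N(\varpi_L)$. As $\varpi_K/\varpi_L^p$ is a principal unit, $\varpi_K$ has an $e$-th root in $L'$. Let $K'$ be the field that this root generates over $K$. Then $L'=LK'$, and $L'/K'$ is cyclic of degree $p$ with break $ei$.

Write $N'=N_{L'/K'}$ and $x=N'(y)$, so that $x^e=\varpi_K$. The norm congruence $L\to K$ extends to an $em$-congruence $\theta:L'\to K'$ with $\theta(y)=x$.

Let $f=\sum_j f_jX^j$ be the minimal polynomial of $y$ over $K'$. The formula for the different gives
$$v_{L'}\Big(\sum_{j=1}^pjf_jy^{j-1}\Big)=(p-1)(ei+1)=pr+p-2 .$$
The nonzero terms of the sum have distinct valuations modulo $p$. So $v_{K'}(f_{p-1})=r$, and $v_{K'}(f_j)>r$ for $0<j<p-1$. Now
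$$N'(1+y)=1+x+\sum_{0<j<p}\pm f_j,\qquad\theta(1+y)=1+x .$$
Hence $\xi=N'(1+y)/(1+x)$ lies in $1+\mathfrak p_{K'}^r$ but not in $1+\mathfrak p_{K'}^{r+1}$.

Choose a character $\chi$ of $K'^\times$ that is trivial on $1+\mathfrak p_{K'}^{r+1}$ and has $\chi(\xi)\ne1$. Then $\chi\circ\theta\ne\chi\circ N'$. All three characters $\chi$, $\chi\circ\theta$ and $\chi\circ N'$ have depth $r$. For the last one this follows from $r<ei$ and [Se, V §3].

Since $r$ is prime to $e$, each of the three characters forms an admissible pair in Howe's sense. Induction from an admissible pair is irreducible, and non-isomorphic pairs give non-isomorphic representations [BH, Appendix]. The extension $L'/L$ has no nontrivial automorphism, because $e$ is prime to $p(q-1)$. Therefore
$$\mathrm{Ind}_{L'/L}(\chi\circ\theta)\not\cong\mathrm{Ind}_{L'/L}(\chi\circ N').$$

Let $\phi=\mathrm{Ind}_{K'/K}\chi$, which is irreducible of depth $r/e$. The left side above is the Deligne transfer of $\phi$, by (D3). The right side is $\phi|_{\mathbf W_L}$, by Mackey's formula. By Theorem A, the supercuspidal representation $\pi=\mathrm{rec}^{-1}\phi$ of $\mathrm{GL}_e(K)$ satisfies $T_{L/K}\pi\not\cong\mathrm{BC}_{L/K}\pi$. ∎

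## 6. Proof of Theorem C

Let $\Psi=\psi_{F_b/F}$ be the Herbrand function. It is convex and strictly increasing, and $\Psi(0)=0$. It satisfies $\Gamma_{F_b}^{\Psi(u)}=\Gamma_{F_b}\cap\Gamma_F^u$ [Wi, 1.1.2].

Taking $u=b$ gives $\Gamma_{F_b}^{\Psi(b)}\Gamma_E=\Gamma_{F_b}$. So $E/F_b$ is totally wildly ramified, with $i(E/F_b)\ge\Psi(b)$. If $d(\pi)<(1-1/p)b$, then depth preservation and convexity give
$$d(\mathrm{BC}_{F_b/F}\pi)\le\Psi(d(\pi))<\Psi\big((1-1/p)b\big)\le(1-1/p)\Psi(b)\le c(E/F_b).$$
Theorem B(1) now shows that $T_{E/F_b}(\mathrm{BC}_{F_b/F}\pi)$ has parameter $\mathrm{rec}(\pi)|_{\mathbf W_{X_E}}$. In particular it is independent of $b$, which proves part 1. Part 2 follows in the same way, since $c(K/F_b)\ge c(E/F_b)$.

For part 3, note that $\mathbf W_F/\mathbf W_{X_E}=\mathrm{Gal}(E/F)$, and that inertia has open image in this compact abelian group. Let $\rho_1,\rho_2$ be irreducible representations of $\mathbf W_F\times\mathrm{SL}_2(\mathbb C)$. Their restrictions to $\mathbf W_{X_E}\times\mathrm{SL}_2(\mathbb C)$ are semisimple.

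The space of homomorphisms between these restrictions is a finite-dimensional smooth representation of $\mathrm{Gal}(E/F)$. If it is nonzero, it contains an eigenvector, and then $\rho_2\cong\rho_1\otimes\eta$ for a smooth character $\eta$ of $\mathrm{Gal}(E/F)$.

So the two restrictions are isomorphic when $\rho_1$ and $\rho_2$ differ by such a twist, and they have no common constituent otherwise. Hence two parameters have isomorphic restrictions exactly when they contain the same number of irreducible summands from each twist class. Under $\mathrm{rec}$, this is part 3. ∎
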